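# Optimal Approximation for the Generalized Convex Kakeya Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smallest convex region containing a translate of each of $n$ segments in the plane can be found in $O(n\log n)$ time. We study this problem for arbitrary families of convex polytopes in any fixed dimension $d$. We give a linear-time $(1+\varepsilon)$-approximation whose dependence on $\varepsilon$ is $2^{O(\varepsilon^{-(d-1)/2})}$. If $d\ge3$ and all but a fixed number of the objects are segments, this improves to $2^{O(\varepsilon^{-(d-2)/2})}$. Both bounds are optimal under Gap-ETH. The exact problem is NP-hard for triangles and segments in the plane, and for segments and one polytope in three-space.

## 1 Introduction

A *translation cover* for a family $\mathfrak F$ of sets in $\mathbb R^d$ is a set containing a translate of each member of $\mathfrak F$. All our covers are convex, and we wish to minimize their volume.

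For the family of all unit segments in the plane this is the convex Kakeya problem, and Pál [17] proved that the equilateral triangle is optimal. Ahn, Bae, Cheong, Gudmundsson, Tokuyama and Vigneron [1] showed that every family of segments in the plane has an optimal cover that is a triangle, and computed one in optimal $O(n\log n)$ time. They left other convex objects open, noting that the area can have several local minima. In three-space the regular tetrahedron is not optimal even for unit segments [12].

The earlier algorithms we know for general objects are exponential in the number of objects [2, 19]. Most recently, Jung and Ahn [13] obtained a $(1+\varepsilon)$-approximation for any fixed number $k\ge3$ of polygons with $N$ vertices in time $O(\varepsilon^{-1/2}\log N+\varepsilon^{1/2-k})$. Alt et al. [3] proved NP-hardness for a variant in which the polygons may also be rotated.

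In this paper the number of objects is unrestricted, and the dimension is any constant.

**Theorem 1.** *Let $\mathfrak F$ be a family of convex polytopes in $\mathbb R^d$, $d\ge2$, given by $N$ vertices in total, and let $0<\varepsilon<1/2$. A translation cover of volume at most $1+\varepsilon$ times the minimum can be computed*

*(a) in time $2^{O(\varepsilon^{-(d-1)/2})}N$;*

*(b) in time $2^{O(\varepsilon^{-(d-2)/2})}N$, if $d\ge3$ and all but a fixed number of the members are segments. For such families in the plane, time $\varepsilon^{-O(1)}N$ suffices.*

Segments therefore save one dimension. Neither exponent can be lowered.

**Theorem 2.** *Consider the following inputs in a fixed dimension $d$:*

*(a) families of simplices of dimension at most $d$, where $d\ge2$; put $\alpha=(d-1)/2$;*

*(b) families consisting of segments and one polytope, where $d\ge3$; put $\alpha=(d-2)/2$.*

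*In both cases it is NP-hard to compute the minimum volume of a translation cover. Under Gap-ETH, there is no $(1+\varepsilon)$-approximation running in time $2^{o(\varepsilon^{-\alpha})}N^{O(1)}$.*

The proof of Theorem 2(b) needs the one polytope. We do not obtain a lower bound for segments alone.

With an extra factor $\log(1/\varepsilon)$ in the exponent, Theorem 1(a) follows routinely from polytope approximation [8]. Kisfaludi-Bak, Naranjo and Odak [14] recently proved a bound of that form, and a nearly matching conditional lower bound, for the smallest polytope *intersecting* given sets. The main new points here are Theorem 1(b) and the two lower bounds.

## 2 Preliminaries

We write $B$ for the unit ball, $|K|$ for volume, $h_K(u)=\max_{x\in K}\langle x,u\rangle$ for the support function, and $w_K(u)=h_K(u)+h_K(-u)$. A compact convex set $K$ contains a translate of the segment $[0,v]$ if and only if $v\in K-K$, that is, if and only if $|\langle v,u\rangle|\le w_K(u)$ for all $u$. Implied constants may depend on $d$. We count arithmetic operations; for rational input the bit complexity is larger by a polynomial factor.

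For the algorithms we normalize the input. Translate each member so that one vertex is the origin. If the vertices do not span $\mathbb R^d$, their convex hull is an optimal cover. Otherwise choose $d$ vertices successively, each farthest from the span of the previous ones, and map them linearly to the standard basis. All coordinates are now at most $2^d$ in absolute value, so an optimal cover $K^*$ has volume $O(1)$.

The set $K^*-K^*$ contains the unit cross-polytope. The Rogers–Shephard inequality $|K-K|\le\binom{2d}{d}|K|$ therefore gives $|K^*|=\Omega(1+\operatorname{diam}K^*)$. We may thus assume $K^*\subset O(1)B$, and it suffices to find a cover of volume at most $|K^*+O(\varepsilon)B|$.

We use the following theorem of Arya, da Fonseca and Mount [5].

**Fact 3.** *Let $C\subset\mathbb R^k$ be a convex body with centroid at the origin, and let $0<\eta\le1$. Then $(1+\eta)^{-1}C$ is covered by $O(\eta^{-(k-1)/2})$ centrally symmetric convex bodies, each of which stays inside $C$ when doubled about its center.*

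For nonempty compact sets $A$ and $X$, let $V_A(X)=\{u: h_X(u)>h_A(u)\}$. For a point $p$, the set $V_A(p)$ is an open convex cone.

**Lemma 4.** *Let $X_1,\dots,X_n\supset A$ be compact convex sets, with $A$ compact and convex. If the sets $V_A(X_i)$ are pairwise disjoint, then $|\operatorname{conv}\bigcup X_i|-|A|=\sum_i(|X_i|-|A|)$.*

*Proof.* By induction we may take $n=2$. A segment from $X_1$ to $X_2$ meets $A$, since a direction strictly separating it from $A$ would belong to both $V_A(X_i)$. Hence $X_1\cup X_2$ is convex and $X_1\cap X_2=A$. ∎

## 3 A catalogue of convex bodies

For $k=d$, the next lemma is a constructive form of Bronshtein's entropy bound [7]. For $k=d-1$, it says that one can describe a shadow of a body, together with a lifting back into the body, at no more than the cost of the shadow.

**Lemma 5.** *Let $k\in\{d-1,d\}$ and $0<\eta,\rho\le1$. In time $\rho^{-O(1)}2^{O(\eta^{-(k-1)/2})}$ one can list sets of $O(\eta^{-(k-1)/2})$ points with the following property. For every convex body $C\subset O(1)B$ containing a ball of radius $\rho$, and every $k$-dimensional linear subspace $H$, some listed set $P$ satisfies*
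$$P\subset C,\qquad h_P(u)\ge h_C(u)-\eta\,w_C(u)\quad(u\in H).$$

*Proof.* Let $\pi$ be the orthogonal projection onto $H$. For $u\in H$, call $h_C(u)-\langle x,u\rangle$ the depth of $x$.

*A walk in the projection.* Apply Fact 3 to $\pi C$, about its centroid, and intersect the covering bodies with the shrunken copy of $\pi C$. The nonempty pieces have a connected intersection graph. Traversing a spanning tree gives points $y_0,\dots,y_n$, with $n=O(\eta^{-(k-1)/2})$, such that $y_0$ is the centroid, every piece contains some $y_i$, and consecutive points share a piece.

If $x,y$ share a piece, then $x+\frac12(x-y)\in\pi C$, so the depth of $y$ is at most three times that of $x$. For each $u\in H$, some $y_i$ therefore has depth at most $3\eta w_C(u)$.

*Lifting the walk.* Let $z_i$ be the midpoint of the fiber of $C$ over $y_i$. We claim that, for $x\in C$ and $0<\theta\le1$,
$$y_i+\theta(y_i-\pi x)\in\pi C\quad\Longrightarrow\quad z_i+\tfrac\theta3(z_i-x)\in C.\tag{1}$$
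This is clear if $k=d$. Otherwise let $[b(s),a(s)]$ be the fiber over $\pi(x+s(z_i-x))$, measured from the point $x+s(z_i-x)$. Then $a$ is concave, $b$ is convex, $b(0)\le0\le a(0)$, and $a(1)=-b(1)=:\chi$. Hence $a(1+\theta)\ge b(1+\theta)\ge-2\chi$, and concavity gives $a(1+\theta/3)\ge0$. Symmetrically $b(1+\theta/3)\le0$, which proves (1).

Let $M(z)=(C-z)\cap(z-C)$ be the Macbeath region at $z$, moved to the origin. If $z+\theta(z-x)\in C$, convexity gives $C-x\subset(1+1/\theta)(C-z)$. So (1) implies
$$\tfrac17M(z_i)\subset M(z_{i+1})\subset7M(z_i),\qquad z_{i+1}-z_i\in6M(z_i).\tag{2}$$
The centroid $y_0$ satisfies the hypothesis of (1) with $\theta=1/d$ for every $x\in C$. Hence $M(z_0)\supset\frac{\rho}{3d+1}B$.

*Encoding the walk.* An affine map $\varphi$ with linear part $\varphi'$ is a *frame* at $z$ if
$$\varphi(0)\in z+\tfrac12M(z),\qquad \varphi'B\subset M(z)\subset4\sqrt d\,\varphi'B.$$
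By John's theorem there is a frame with $\varphi(0)=z$ and $2\varphi'B\subset M(z)\subset2\sqrt d\,\varphi'B$. It remains a frame if its entries are perturbed by a small constant times the inradius of $M(z)$. Thus $z_0$ has a frame $\varphi$ among $\rho^{-O(1)}$ maps with entries in a grid.

If $\psi$ is a frame at $z_i$, then (2) shows that, in the coordinates given by $\psi$, the point $z_{i+1}$ is bounded and $M(z_{i+1})$ lies between two balls of constant radii. So $\psi\gamma$ is a frame at $z_{i+1}$ for some $\gamma$ in a finite set $\Gamma$ of rational affine maps depending only on $d$.

We list the sets $\{\varphi\gamma_1\cdots\gamma_i(0):0\le i\le n\}$, for all grid maps $\varphi$ and all words over $\Gamma$ of the relevant lengths. For the right choice, the $i$th point lies in $z_i+\frac12M(z_i)\subset C$, so its depth is at most $3/2$ times that of $z_i$. Replacing $\eta$ by $\eta/5$ finishes the proof. ∎

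*Proof of Theorem 1(a).* Use Lemma 5 with $k=d$, $\rho=\varepsilon$, and $\eta$ a small multiple of $\varepsilon$. Some listed set satisfies $K^*\subset\operatorname{conv}P\subset K^*+\varepsilon B$. Whether a translate of a member fits into $\operatorname{conv}P$ is a linear program in $d$ variables, so each set can be tested in time $\varepsilon^{-O(1)}N$. We return the smallest hull that passes. ∎

## 4 Algorithm for a family of segments

We now prove Theorem 1(b). We guess the positions of the members that are not segments on a grid of spacing proportional to $\varepsilon$. There are $\varepsilon^{-O(1)}$ guesses, and for one of them $K=K^*+\varepsilon B$ contains these members.

The remaining requirements on a cover $X$ can be checked direction by direction. They are $h_X(u)\ge\langle p,u\rangle$ for each vertex $p$ of a placed member, and $w_X(u)\ge|\langle v,u\rangle|$ for each segment $[0,v]$. We call $X$ *feasible on* a set of directions if they hold there.

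Let $d\ge3$. We dissect the space of directions recursively, in the spirit of Arora [4]. The root region, at level 0, is $\mathbb R^d$. A region at level $j\ge1$ is the double cone $R=\mathbb R\cdot Q$ over a $(d-1)$-cube $Q$. At level 1 these cubes are the facets $u_i=1$ of $[-1,1]^d$. Each cube is divided into $16^{d-1}$ equal children. Put
$$s_j=16^{-j},\qquad\delta_j=4^{-j}\varepsilon,\qquad K_j=K+\delta_jB.$$
The leaves are at the first level $J$ at which $\delta_J/s_J=4^J\varepsilon$ exceeds a large constant. For $j<J$, a *candidate* at level $j$ is a union of a suitable constant number of sets from Lemma 5, taken with $k=d-1$, $\eta=c\,\delta_j/s_j$ and $\rho=c\varepsilon^2$. Here $c$ is a small constant.

The procedure receives a region $R$ and a polytope $A$, which is empty at the root.

- At a leaf, it returns $A$ if $A$ is feasible on $R$, and fails otherwise.
- At any other region, it tries every candidate $P$. Except at the root, it deletes the points $p\in P$ with $V_A(p)\not\subset R$. It calls itself on each child with $A'=\operatorname{conv}(A\cup P)$, and if all calls succeed it forms the convex hull of their results. It returns the smallest hull so obtained, or fails if there is none.

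All tests are linear programs in fixed dimension. By induction, a returned polytope contains $A$, is feasible on $R$, and has the same support function as $A$ outside $R$. Sibling regions have disjoint interiors, so Lemma 4 shows that the volumes added to $A'$ by the children add up. The procedure therefore minimizes the volume over all successful ways of choosing one candidate for each non-leaf region.

**Lemma 6.** *For the right guess, there is a successful choice of candidates that uses only points of $K_0$.*

*Proof.* We choose candidates from the top down, keeping the invariant $h_A\ge h_{K_j}$ on the boundary of each region at level $j\ge1$.

Consider a region $R=\mathbb R\cdot Q$ at level $1\le j<J$, and let $u_0$ be the center of $Q$. For a suitable constant $D$, the cap
$$C=\{x\in K_j:\langle x,u_0\rangle\ge h_{K_j}(u_0)-Ds_j\}$$
contains the extreme points of $K_j$ for all $u\in Q$. It satisfies $w_C(u)=O(s_j)$ for these $u$, and it contains a ball of radius $\Omega(\min(s_j,\delta_j))=\Omega(\varepsilon^2)$.

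The boundaries of the children lie in $O(1)$ linear hyperplanes. Apply Lemma 5 to $C$ and each of these hyperplanes, and do the same for the cap in direction $-u_0$. The union is a candidate $P\subset K_j$ with
$$h_P(u)\ge h_{K_j}(u)-\delta_j/2\ge h_{K_{j+1}}(u)$$
for all $u\in\pm Q$ on the boundary of a child. At the root we argue in the same way with $C=K_0$.

For $p\in P$, the invariant shows that the connected set $V_A(p)$ avoids the boundary of $R$. So if $p$ is deleted, $V_A(p)$ misses $R$ altogether. The deletions thus do not change $h_{A'}$ on $R$, and the invariant passes to the children.

At a leaf, $h_A-h_K$ is $O(1)$-Lipschitz and is at least $\delta_J$ on the relative boundaries of the cubes $\pm Q$. These have diameter $O(s_J)$. By the choice of $J$ we get $h_A\ge h_K$ on $R$, so $A$ is feasible there. ∎

The output thus has volume at most $|K^*+2\varepsilon B|$. The running time is $\varepsilon^{-O(1)}N$ times the product, over all levels, of the number of candidates and the number of children. The logarithm of this product is
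$$\sum_{j<J}O\Big(\log\tfrac1\varepsilon+(4^j\varepsilon)^{-(d-2)/2}\Big)=O\big(\varepsilon^{-(d-2)/2}\big).$$

For $d=2$ we use dynamic programming over convex polygons, as in [10]. Some polygon with vertices in an $\varepsilon$-grid lies between $K$ and $K+2\varepsilon B$. The normals of the lines through two grid points cut a half-circle of directions into $\varepsilon^{-O(1)}$ arcs. On each arc, a grid polygon has fixed extreme points $p,q$ in the directions $u,-u$, and feasibility depends only on this pair. Between consecutive arcs, $p$ stays or advances counter-clockwise along the supporting line to a point $p'$, contributing $\frac12\det(p,p')$ to the area; likewise for $q$. The best polygon is then a shortest path, from some $(p,q)$ to $(q,p)$, in an acyclic graph of size $\varepsilon^{-O(1)}$. This completes the proof of Theorem 1. ∎

## 5 From vertex covers to translation covers

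Gap-ETH [9, 15] asserts that, for some constant gap, no $2^{o(n)}$-time algorithm distinguishes satisfiable 3-CNF formulas of size $O(n)$ from those in which every assignment violates that fraction of the clauses. The linear reductions of Papadimitriou and Yannakakis [18], together with the PCP theorem, give the following.

**Fact 7.** *There are constants $\Delta$ and $\gamma>0$ with this property. Given an $n$-vertex graph $G=(V,E)$ of maximum degree at most $\Delta$ and an integer $q$, it is NP-hard to distinguish vertex cover number $\operatorname{vc}(G)\le q$ from $\operatorname{vc}(G)\ge q+\gamma n$. Under Gap-ETH, this cannot be done in time $2^{o(n)}$.*

### The formula

Fix a constant $r\ge0$. Each vertex of $G$ is a variable. For each edge and each of its endpoints $x_0$, introduce a *chain* of new variables $x_1,\dots,x_r$, with clauses $x_i\vee\neg x_{i+1}$. If the two chains of an edge end in $x_r$ and $y_r$, add the clause $x_r\vee y_r$. There are $n'=n+2r|E|$ variables.

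A vertex cover yields a *standard* satisfying assignment. Its vertices are true, and so is exactly one chain of each edge, starting at a vertex of the cover. All other variables are false.

### The base polytope

Let $m=d-1$, and write points as $(x,z)\in\mathbb R^m\times\mathbb R$. Let $\lambda\in[1/2,1)$ be rational, and put $\beta=\lambda^{-m}-1$. Given bounded finite sets $S^+,S^-\subset\mathbb R^m$ of *sites*, define the polytope $Z$ by $\|x\|_\infty\le H$ and
$$z\le H'-2\langle s,x\rangle+|s|^2\quad(s\in S^+),\qquad -z\le H'+2\langle s,x\rangle+\lambda|s|^2\quad(s\in S^-),$$
where $H'\gg H$ are large constants.

This is the usual lifting of Voronoi diagrams. The top facet of $s\in S^+$ has outer normal $n_s=(2s,1)$ and projects to the Voronoi cell of $s$. Over a point $x$ of that cell, the plane of another site $s'$ lies higher by $|x-s'|^2-|x-s|^2$. We call this vertical distance the *slack* of $s'$. The bottom is the same construction for $S^-$, scaled by $-\lambda$ and shifted vertically. Its normals are $-n_s$.

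Let $\delta$ be a grid spacing, and let $t=\tau\delta^2$ with $\tau$ a small rational constant. A *realization* of the formula consists of such a polytope and the following data.

**(R1)** Certain facets are *ports*. The Voronoi cell of a port is an axis-parallel box with sides at least $\delta$, bounded by bisectors with sites at distance at least $\delta$. These cells have volume $\Theta(\omega)$ for a common $\omega$, and their doubles about their centers have bounded overlap. Each variable has its own site in $S^+\cap S^-$. Both facets of that site are ports, with cells of volume exactly $\omega$ and with side $\delta$ in a common *short direction*. The other ports are *guards*.

**(R2)** Each port of a variable has an *apex*, at vertical distance $t$ outside a point of the port, called its *foot*. The apex lies beyond no other facet plane. A bottom foot is centered in the short direction. Call a site *near* an apex if it belongs to the same side and has slack at most $2t$ at the foot. A standard assignment selects the top apexes of true variables and the bottom apexes of false ones, and no site is near two selected apexes on the same side.

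**(R3)** Each clause has an object and a set of ports. This set consists of the top ports of its positive literals, the bottom ports of its negative literals, and some guards. Each guard serves at most $\Delta$ clauses. Let $K\supset Z$ be convex. If $K$ contains the apex of one of the literals, it contains a translate of the object. If $K$ contains a translate of the object, it extends at least $t/24$ vertically beyond the plane of one of these ports.

For a variable with feet $p$ (top) and $p'$ (bottom), choose a vector $w$ parallel to both ports. Its projection has length $\delta/4$ in the short direction, and its sign is such that $p+w$ and $p'-w$ lie in the ports. We add two segments, with vectors
$$v_1=p-p'+te_d,\qquad v_2=v_1+w.$$
Both fit as soon as either apex is added to $Z$. The two choices play the role of the two local minima in the three-segment example of [1].

Let $\mathfrak F$ consist of $Z$, these segments, and the clause objects. The pyramid from an apex to its port has volume $\kappa=\lambda^mt\omega/d$ at the bottom and $(1+\beta)\kappa$ at the top. Put
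$$\Phi=\kappa\big(n'+\beta(\operatorname{vc}(G)+r|E|)\big).$$

**Lemma 8.** *Let $\beta$ be a sufficiently small constant, let $0<\eta<1/4$, and let $\tau$ be sufficiently small in terms of $\eta$. Then the minimum volume of a cover for $\mathfrak F$ lies between $|Z|+(1-2\eta)\Phi$ and $|Z|+\Phi$.*

*Proof.* For the upper bound, add to $Z$ the apexes selected by the standard assignment of a minimum vertex cover. The hull is a cover. The midpoint of two selected apexes lies in $Z$: for apexes on the same side, each site has average slack more than $t$ at their feet, and for opposite sides we use that $H'$ is large. So their cones $V_Z$ are disjoint, and Lemma 4 gives volume $|Z|+\Phi$.

Now let $K\supset Z$ be any cover. For a port $F$, let $U_F$ be the part of $K$ on or beyond its plane, and let $f_Ft$ be the height of $U_F$. We use affine coordinates that preserve vertical lines, in which $F=[-1,1]^m\times\{0\}$ and the vertical unit is $t$. In these coordinates $\kappa=\Theta(1)$. Below, positive constants $c,c'$ do not depend on $\beta,\eta,\tau$.

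*Charging the caps.* Let $Y_F$ and $W_F$ be the volumes of $K\setminus Z$ lying over $F$ and over its double, on the side of $F$. Let $C_0$ bound the overlap of the doubles. Give $F$ the charge
$$(1-\eta)Y_F+\eta W_F/C_0.$$
The charges sum to at most $|K|-|Z|$.

Suppose that $U_F$ has a point with $\|x\|_\infty=1+\xi$, where $0<\xi\le1$. Shrink $F$ toward this point by the factor $\xi/6$. The image lies in $U_F$, over the double of $F$, and in the range $\|x\|_\infty\ge1+\xi/2$. There the slack formula and (R1) show that the surface of $Z$ has height at most $-\xi/(4\tau)$. Hence $W_F=\Omega(\xi^d\kappa/\tau)$.

Consequently, if the charge of $F$ is less than $3\kappa$, convexity shows that $U_F$ lies over $(1+\xi)F$, where $\xi\to0$ as $\tau\to0$. Since $|U_F|\ge2^mf_F/d$, we then have $Y_F\ge(1-O(\xi))|U_F|$. For small $\tau$, each port therefore either has charge at least $3\kappa$, or has charge at least $(1-2\eta)|U_F|$ and a cap lying over its double.

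*The cost of a variable.* Suppose both its ports are of the second kind. Let $U,U'$ be the top and bottom caps, with heights $f,f'$. The segment $v_1$ gives $\zeta:=f+f'-1\ge0$. We claim, in the original coordinates, that
$$|U|+|U'|\ge\kappa\big(1+\beta f+c\min(f,f')\big).\tag{3}$$
The pyramids over the ports to the highest points of the caps already contribute $\kappa(1+\beta f+\zeta)$. So we may assume $\zeta<\min(f,f')/100$.

Place $v_1$ and $v_2$ in $K$. Their top ends have height at least $f-\zeta$ in $U$, and their bottom ends have height at least $f'-\zeta$ in $U'$. Since $v_2-v_1=w$, on one side, say the top, the two ends are at horizontal distance at least $1/4$ in the coordinates of the port.

Rescale the height of $U$ to 1. One of these ends has height at least $0.99$ and horizontal distance at least $1/8$ from the tip of the pyramid. It is therefore at distance at least $1/100$ from the pyramid. The pyramid contains a ball of constant radius and $U$ is bounded, so $|U|$ exceeds the volume of the pyramid by a factor $1+\Omega(1)$. This proves (3).

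*Rounding.* Call a port *raised* if $f_F\ge1/24$, and set a variable to true if its top port is raised. A *fault* is a raised guard, or a variable with both ports raised. By (R3), every violated clause involves a fault.

For a true variable that is not a fault, $f\ge1-f'>f'$, so the right side of (3) is at least $(1+\beta)\kappa$ when $\beta\le c$. For a faulty variable it is at least $(1+\beta+c/48)\kappa$ when $\beta\le c/48$. A raised guard has a cap of volume $\Omega(\kappa)$. A charge of $3\kappa$ suffices in each of these cases. With $T$ true variables and $b$ faults, we obtain
$$|K|-|Z|\ge(1-2\eta)\kappa\,(n'+\beta T+c'b).$$

At most $\Delta b$ edges have a violated clause. Each other edge has a true endpoint and a true chain. Hence $T\ge\operatorname{vc}(G)+r|E|-(r+1)\Delta b$. Taking $\beta\le c'/((r+1)\Delta)$ gives the lower bound. ∎

Since $n'=O(n)$, a small constant $\eta$ makes the minimum volumes in the two cases of Fact 7 differ by $\Omega(n\kappa)$, on opposite sides of a computable threshold. Our realizations will have $n\omega=\Theta(1)$, polynomial size, and rational coordinates. The volumes are $O(1)$, so an approximation with a suitable
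$$\varepsilon=\Theta(\delta^2)\tag{4}$$
distinguishes the cases. To prove Theorem 2, it remains to realize the formula with $\delta^{-2\alpha}=\Theta(n)$.

## 6 Lower bound for a family of simplices

Take $r=0$ and $S^+=S^-=\delta\mathbb Z^m\cap[-1,2]^m$, where $\delta^{-m}$ is of the order of a large constant times $n$. Here $\omega=\delta^m$.

Place the vertices of $G$ one at a time in $2\delta\mathbb Z^m\cap[0,1]^m$, so that the vertices and the midpoints of the edges are all distinct. Each step has only $O(n)$ forbidden positions, so this is possible. The guards are the bottom facets of the midpoints, and all feet are centers of facets. Conditions (R1) and (R2) hold, since an apex is near only its own site.

Consider an edge with sites $a,b$ and midpoint $g$. Its object is a triangle. Two vertices are the centers of the top facets of $a$ and $b$, each lifted by $t/4$. The third is the center of the bottom facet of $g$. As $n_a+n_b=2n_g$, any translate of this triangle in $K$ forces $f_a+f_b+2f_g\ge1/2$, so one of the three ports is raised.

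Conversely, suppose $K\supset Z$ contains the apex of $a$. Translate the triangle by a vector $v$ with $\langle v,n_g\rangle=0$ and $\langle v,n_b\rangle=-t/4$. Since $|b-g|\ge\delta$, we can choose its horizontal part of length at most $\tau\delta/8$. Two vertices then lie on the facets of $b$ and $g$. The third is at height $t/2$ above the facet of $a$, inside the pyramid. This proves (R3).

Finally, Helly's theorem, applied to the sets $K-p$ for the vertices $p$ of $Z$, shows that $Z$ fits into $K$ if and only if every $d+1$ of its vertices do. We may thus replace $Z$ by polynomially many simplices. Since $\delta^{-(d-1)}=\Theta(n)$, Theorem 2(a) follows from (4). ∎

## 7 Lower bound for segments and one polytope

A segment only relates opposite facets of $Z$ and their neighbors. To connect distant variables, we use long thin ports and route the chains through crossing ridges.

### Routing

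Let $k=d-2$ and $r=2k$. Choose a multiple $L$ of $2\Delta$ with $L^k\ge\Delta n$ and $L^k=O(n)$. Layer $i$ consists of the variables $x_i$. We give the variables of each layer distinct labels in $\{1,\dots,L\}^k$.

In layer 0, the first entries are multiples of $\Delta$. The labels in layer 1 are obtained by decreasing the first entry by less than $\Delta$. In layer $r$, the two chains of each edge get labels that differ by 1 in the first entry and agree otherwise.

Every permutation of $\{1,\dots,L\}^k$ is a product of $2k-1$ permutations that change only the entries $1,2,\dots,k,\dots,2,1$, respectively. This is Beneš's rearrangement theorem [6], and the factors can be found by bipartite edge coloring. So we can label the intermediate layers in such a way that each step from $i$ to $i+1$ changes only one entry, the same for all chains.

We store the $k=m-1$ entries of layer $i$ in the coordinates of $\mathbb R^m$ other than one *free* coordinate $a_i$, starting with $a_0=m$. Let $a_{i+1}$ be the coordinate holding the entry that changes in the next step. In layer $i+1$ that entry moves to coordinate $a_i$, and the others stay in place. Let $b$ be the coordinate holding the first entry in layer $r$.

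### Sites and ports

Put $c_{-1}=0$, $c_i=c_{i-1}+4e_{a_i}$, and $q_i(p)=c_{i-1}+(2+p)e_{a_i}$. We call $p\mapsto q_i(p)$ line $i$. Let $\delta$ be a small rational constant divided by $L$. The *patch* at $q_i(p)$ is
$$\{q_i(p)+\delta j:\ j\in\{0,\dots,L+1\}^m,\ j_{a_i}=0\}.$$
For each $i$, put the patches with $p=-\frac14,0,3,\frac{13}4$ into $S^+$, and those with $p=\frac14,0,-3,-\frac{13}4$ into $S^-$. Also put into $S^-$ the patches on line $r$ with $p=\frac34,1,\frac54$, shifted by $\frac\delta2e_b$.

A variable in layer $i$ gets the site $s$ in the patch at $q_i(0)$ given by its label. Its guards are the top facet of $s+3e_{a_i}$ and the bottom facet of $s-3e_{a_i}$. An edge whose chains end at $s$ and $s+\delta e_b$ has one more guard, the bottom facet of $s+e_{a_r}+\frac\delta2e_b$.

We check that sites from different lines do not interfere. A point $q_i(p)$ with $-\frac18\le p\le\frac{25}8$ is within distance $3/2$ of the position of a top patch on line $i$. The position of any other top patch differs from it

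- by at least $7/4$ in coordinate $a_{i+1}$, if the patch is on a later line;
- by at least $15/8$ in coordinate $a_i$, if it is on line $i-1$;
- by at least $11/4$ in coordinate $a_{i-1}$, if it is on an earlier line.

For the bottom patches, reverse the order of the lines and the sign of $p$. The shifted patches then lie on the first line, where the same estimates apply.

As the patches have small diameter, the cell of each port is the product of a $k$-cube of side $\delta$ and an interval of values of $p$. For a variable the intervals are $[-\frac18,\frac32]$ on top and $[-\frac32,\frac18]$ at the bottom. For the guards they are $\pm[\frac32,\frac{25}8]$ and $[\frac78,\frac98]$. This gives (R1), with $\omega=\frac{13}8\delta^k$.

We put each foot on the long axis of its port, at the point where its guard has slack $t$. The one exception is a top foot in layer $r$. We also move it in direction $\pm e_b$ until the site of the other chain of the edge has slack $t$. That site's guard then has slack $2t$. All sites not mentioned have slack $\Omega(\delta^2)$. A standard assignment makes only one chain of each edge true, so (R2) holds.

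### Clause segments

To each clause we attach top sites $T^+$, bottom sites $T^-$, and a point $s^*\in\operatorname{conv}T^+\cap\operatorname{conv}T^-$.

- For $x_i\vee\neg x_{i+1}$, let $T^+$ be the site of $x_i$ and its top guard, and let $T^-$ be the site of $x_{i+1}$ and its bottom guard. The two sites have the same offsets outside coordinates $a_i,a_{i+1}$. So the segments $\operatorname{conv}T^\pm$ cross at a point $s^*$ near $c_i$. In both convex combinations the guard has weight at most $3/4$.
- For $x_r\vee y_r$, let $T^+$ be the two sites and their top guards, and let $T^-=\{s^*\}$ be the site of the extra guard of the edge.

The facets of $T^\pm$ meet in a face $F^\pm$, with center $y^\pm$. The object of the clause is the segment with vector
$$v=y^+-y^-+\tfrac t{12}e_d.$$

Suppose $K\supset Z$ contains a translate of it. The support function of $Z$ is linear on the cone spanned by the normals of $T^+$, and likewise for $T^-$. Convexity of $h_K$ therefore shows that a weighted average of $f_F$ over $T^+$, plus one over $T^-$, is at least $1/12$. So one of these ports is raised.

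Conversely, suppose $K\supset Z$ contains the apex $P$ of a literal. We treat a top apex; the bottom case is symmetric. The supporting plane of $Z$ with normal $n_{s^*}$ is the corresponding convex combination of the planes of $T^+$. By our choice of slacks, $P$ lies above it by at least $t/4$ for a chain clause, and by $t-t/3-t/2=t/6$ for an edge clause. The horizontal distance from $P$ to $y^+$ is $O(\tau\delta)$.

The set $F^+-F^-\subset K-K$ lies in a hyperplane with normal $n_{s^*}$. Its projection contains a full-dimensional cube of half-side $\delta/4$ about the projection of $y^+-y^-$. For a chain clause this uses $a_i\ne a_{i+1}$, and for an edge clause $F^-$ is itself a facet.

Take the point of $F^+-F^-$ whose horizontal offset from $y^+-y^-$ is opposite to that of $P-y^-$. The midpoint of these two points of $K-K$ lies vertically above $y^+-y^-$, by at least $t/12$. Hence $v\in K-K$, and (R3) holds.

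All members of $\mathfrak F$ except $Z$ are segments, and $\delta^{-(d-2)}=\Theta(n)$. Theorem 2(b) follows from (4). ∎

## 8 Conclusions

Unless P = NP, the exact algorithm of [1] cannot be extended to triangles in the plane, nor to segments and one polytope in higher dimensions. Under Gap-ETH, Theorems 1 and 2 determine the cost of approximation in both settings up to the constant in the exponent.

One case remains open: a family consisting only of segments, in dimension $d\ge3$. Theorem 1(b) applies to it, but we have not shown that it is NP-hard. Our reduction would carry over if the polytope $Z$ could be replaced by segments that force a nearly optimal cover to contain it.

## References

[1] H.-K. Ahn, S. W. Bae, O. Cheong, J. Gudmundsson, T. Tokuyama, A. Vigneron. A generalization of the convex Kakeya problem. arXiv:1209.2171; *Algorithmica* 70, 2014.

[2] H.-K. Ahn, O. Cheong. Aligning two convex figures to minimize area or perimeter. *Algorithmica* 62, 2012.

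[3] H. Alt et al. Scandinavian thins on top of cake: new and improved algorithms for stacking and packing. *Theory Comput. Syst.* 54, 2014.

[4] S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM* 45, 1998.

[5] S. Arya, G. D. da Fonseca, D. M. Mount. Economical convex coverings and applications. *SIAM J. Comput.* 53, 2024.

[6] V. E. Beneš. *Mathematical Theory of Connecting Networks and Telephone Traffic*. Academic Press, 1965.

[7] E. M. Bronshtein. ε-entropy of convex sets and functions. *Siberian Math. J.* 17, 1976.

[8] E. M. Bronshtein, L. D. Ivanov. The approximation of convex sets by polyhedra. *Siberian Math. J.* 16, 1975.

[9] I. Dinur. Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover. ECCC TR16-128, 2016.

[10] D. Eppstein, M. Overmars, G. Rote, G. Woeginger. Finding minimum area $k$-gons. *Discrete Comput. Geom.* 7, 1992.

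[11] R. Schneider. *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed. Cambridge University Press, 2014. (For the classical results on convex bodies used above.)

[12] E. Heil. Kleinste konvexe Körper gegebener Dicke. Preprint, TH Darmstadt, 1978.

[13] M. K. Jung, H.-K. Ahn. Smallest convex hulls of polygons. *Proc. ESA*, LIPIcs 388, article 44, 2026.

[14] S. Kisfaludi-Bak, B. Naranjo, S. Odak. Approximating a minimum intersecting convex polytope. arXiv:2611.36665, 2026.

[15] P. Manurangsi, P. Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. *Proc. ICALP*, 2017.

[16] S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM* 45, 1998. (For the PCP theorem.)

[17] J. Pál. Ein Minimumproblem für Ovale. *Math. Ann.* 83, 1921.

[18] C. H. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. System Sci.* 43, 1991.

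[19] A. Vigneron. Geometric optimization and sums of algebraic functions. *Proc. SODA*, 2010.
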